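\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Convergence of Kansa's collocation method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kansa's method solves an elliptic boundary value problem by collocating a
combination of radial basis functions at its own centres. Its square matrix
can be singular, and it has been an open problem to find conditions on the
nodes that ensure solvability and convergence. We give such conditions for the
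Dirichlet problem on smooth bounded domains, with Mat\'ern kernels or surface
splines. For the Laplacian and its lower order perturbations, every
sufficiently dense node set gives a nonsingular, stable and convergent scheme
once the interior nodes within a fixed number of fill distances from the
boundary are deleted. For a general second order operator, stability on such
node sets holds if and only if an explicit function has no zeros. The proof
passes to a transfinite problem, which is solved by separation of variables
and the one-sided factorization used by Bejancu for transfinite thin plate
splines.\medskip

\noindent\emph{MSC:} 65N35; 65N12; 65D12; 41A15\medskip

\noindent\emph{Keywords:} Kansa's method; Unsymmetric collocation; Radial basis
functions; Surface splines; Transfinite interpolation; Wiener--Hopf
factorization
\end{abstract}

\section{Introduction}

Collocation with radial basis functions was proposed by Kansa \cite{Ka90} in
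1990 and is now among the most widely used meshless methods for partial
differential equations (see Fasshauer \cite{Fa07}). Let $\Phi$ be a radial
kernel, $\Omega\subset\R^n$ a domain, and $X=X_I\cup X_B$ a finite set of
nodes, with $X_I\subset\Omega$ and $X_B\subset\partial\Omega$. The solution $u$
of a Dirichlet problem for an elliptic operator $\cL$ is approximated by
\begin{equation}
s=\Phi*\mu+q,\qquad \mu=\sum_{x\in X}c_x\delta_x,\label{eq:trial}
\end{equation}
where $q$ lies in a fixed space $\Pi$ of polynomials, possibly $\{0\}$, and
$\mu$ annihilates $\Pi$. The remaining conditions on $s$ are
\begin{equation}
\cL s=\cL u\ \text{ on }X_I,\qquad s=u\ \text{ on }X_B.\label{eq:coll}
\end{equation}
This is a square linear system, whose matrix is the \emph{Kansa matrix} of $X$.

Unlike an interpolation matrix, the Kansa matrix is not symmetric, and Hon and
Schaback \cite{HS01} found numerically that it can be singular. The problem of
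finding conditions on the nodes which exclude this is posed in
\cite[Chapter~38]{Fa07}. Convergence theory has since dealt with modified
schemes. Symmetric collocation changes the trial space \cite{FS98}. Other work
keeps the trial space but selects the centres from a larger set \cite{LOS06},
or tests at many more points than there are centres \cite{Sc07}. In the latter
direction, Cheung, Ling and Schaback \cite{CLS18} obtained optimal $H^2$ rates
for least squares collocation. For the square scheme, error bounds are known on
spheres when the operator is rotation invariant, so that the matrix is
symmetric \cite{MN02}. On domains, Dell'Accio, Sommariva and Vianello
\cite{DSV24} proved almost sure nonsingularity for random nodes, for thin plate
splines and the Poisson equation, without an error bound. We know of no earlier
convergence theorem for (\ref{eq:trial})--(\ref{eq:coll}) at scattered nodes in
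a domain of dimension $n\geq2$.

This paper proves such a theorem in the following setting. The domain
$\Omega\subset\R^n$, $n\geq2$, is bounded and has a $C^\infty$ boundary with
inner unit normal $\nu$. The operator
\[
\cL u=-\sum_{i,j=1}^nA_{ij}\partial_i\partial_ju+B\cdot\nabla u+B_0u
\]
has real coefficients in $C^\infty(\overline\Omega)$, and $A=(A_{ij})$ is
symmetric and positive definite on $\overline\Omega$. We assume that the
homogeneous Dirichlet problem has only the zero solution. For a real number
$m>n/2+1$, the kernel is one of the following:

\smallskip
\noindent(a) a \emph{Mat\'ern kernel}, with Fourier transform
$(c_0+|\xi|^2)^{-m}$ for a fixed $c_0>0$, in which case $\Pi=\{0\}$;

\noindent(b) the \emph{surface spline} with generalized Fourier transform
$|\xi|^{-2m}$, in which case $\Pi$ consists of all polynomials up to a fixed
degree not less than $\lfloor m-n/2\rfloor$. This kernel is a multiple of
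$|x|^{2m-n}$, or of $|x|^{2m-n}\log|x|$ if $2m-n$ is an even integer.

\smallskip
\noindent Write
$\Omega_d:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d\}$.

\begin{definition}
Let $0<h\leq d$. The node set $X$ is of \emph{type} $(h,d)$ if:

\noindent(i) $X_I\subset\overline{\Omega_d}$;

\noindent(ii) every point of $\Omega_d$ is within distance $h$ of $X_I$;

\noindent(iii) every point of $\partial\Omega$ is within distance $h$ of $X_B$.
\end{definition}

\noindent No separation or grid structure is required of the nodes. The main
result (Theorem~\ref{thm:main}) applies in particular to the Poisson, Helmholtz
and isotropic advection--diffusion equations. It states that, if $d$ and $h/d$
are below fixed thresholds, then the Kansa matrix is nonsingular and the error
in $H^2(\Omega)$ is $O(d^{m-2})$. Taking $d$ to be a fixed multiple of $h$
gives the order $h^{m-2}$, which \cite{CLS18} obtains by oversampling. We also
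show that a node placed in the gap $\Omega\setminus\overline{\Omega_d}$ can
make the matrix singular again.

The mechanism is best seen in an informal model. Let $\Omega$ be the half-space
$\{(y,t):y\in\R^{n-1},\,t>0\}$, let $\cL=1-\Delta$, and let $\Phi$ be the
fundamental solution of $(1-\Delta)^m$. As $h\to0$ with $d$ fixed, the problem
becomes transfinite: both the centres and the collocation points fill
$\{t=0\}\cup\{t\geq d\}$. In his study of transfinite thin plate splines,
Bejancu \cite{Be09} takes Fourier transforms along the hyperplanes and splits
the resulting ordinary differential operator into adjoint factors, here
\[
(\kappa^2-\partial_t^2)^m=(\kappa+\partial_t)^m(\kappa-\partial_t)^m,
\qquad \kappa=(1+|\eta|^2)^{1/2},
\]
where $\eta$ is dual to $y$. One factor annihilates the spline beyond its
extreme knot, and that factor alone expresses the energy. Accordingly, put
$w=(\kappa-\partial_t)^m\widehat s$. Then $w$ is the convolution in $t$ of
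$\widehat\mu$ with
\begin{equation}
\omega_\kappa(t):=\frac{t_+^{m-1}e^{-\kappa t}}{\Gamma(m)},
\qquad\text{and}\qquad
\widehat s(\eta,0)=\int_0^\infty\omega_\kappa w\,dt.\label{eq:omega}
\end{equation}
So $w$ is a multiple of $\omega_\kappa$ for $t<d$. For zero data, the
differential equation makes $w$ a multiple of $e^{-\kappa t}$ for $t>d$. It
turns out that collocation at the centres also forces $w$ to be continuous at
$t=d$. Thus $w$ is a multiple of a function that is positive for $t>0$, and
the boundary condition $\widehat s(\eta,0)=0$ gives $w=0$.

For a general principal part, $e^{-\kappa t}$ is replaced by
$e^{-\kappa\zeta t}$. Here, for a unit vector $\theta\perp\nu$,
\begin{equation}
\zeta=\zeta(A,\nu,\theta):=
\frac{\sqrt{(\nu\cdot A\nu)(\theta\cdot A\theta)-(\theta\cdot A\nu)^2}
+i\,\theta\cdot A\nu}{\nu\cdot A\nu}.\label{eq:zeta}
\end{equation}
With $\omega:=\omega_1$ and $\sigma=\kappa d$, the integral in (\ref{eq:omega})
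is then proportional to
\begin{equation}
D(\sigma,\zeta):=\frac1{\omega(\sigma)}\int_0^\sigma\omega(t)^2\,dt
+\int_\sigma^\infty\omega(t)e^{-\zeta(t-\sigma)}\,dt.\label{eq:D}
\end{equation}
This leads to the condition that governs stability.

\begin{definition}
The operator $\cL$ is \emph{$m$-regular} if
$D(\sigma,\zeta(A(x),\nu(x),\theta))\neq0$ for all $\sigma>0$, all
$x\in\partial\Omega$ and all unit vectors $\theta\perp\nu(x)$.
\end{definition}

\begin{remark}
\emph{Besides \cite{Be09}, the proofs borrow three known ideas. The use of
one-sided factors of fractional order belongs to the Wiener--Hopf theory of
boundary problems \cite{Es81}. Reading collocation at the knots of a spline as
a Galerkin method in a stronger inner product is due to Arnold and Wendland
\cite{AW83}. The removal of lower order terms by means of uniqueness for the
continuous problem is familiar from finite elements \cite{Sc74}.}
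\end{remark}

Section~2 gives criteria for $m$-regularity and proves a quantitative form of
the model argument. Section~3 transfers it to scattered nodes in $\Omega$ and
shows that $m$-regularity is necessary as well as sufficient for stability.

The thresholds for $d$ and $h/d$ come from a compactness argument and are not
explicit. Analytic kernels such as multiquadrics, domains with corners, and
Neumann conditions are not covered.

\section{Transfinite collocation on a half-space}

We begin with the zeros of the function (\ref{eq:D}).

\begin{theorem}
\label{thm:zeros}Let $\sigma>0$ and $\re\zeta>0$.

\noindent(i) If $|\arg(1+\zeta)|\leq\pi/m$, then $D(\sigma,\zeta)\neq0$.

\noindent(ii) If $m=3$ or $m=4$, then $D(\sigma,\zeta)\neq0$.

\noindent(iii) If $m=6$, then $D(\sigma,\zeta)=0$ for some such pair
$(\sigma,\zeta)$.
\end{theorem}

\noindent If $\nu$ is an eigenvector of $A$ at each boundary point, then
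$\zeta$ is real and $\cL$ is $m$-regular for every $m$. This includes all
operators whose principal part is a multiple of $\Delta$. More generally, let
$\lambda_1\geq\lambda_2$ be the eigenvalues of the quadratic form $A$ on the
plane spanned by $\nu$ and $\theta$. From (\ref{eq:zeta}),
\[
\Big|1-\frac2{1+\zeta}\Big|
=\frac{\sqrt{\lambda_1}-\sqrt{\lambda_2}}{\sqrt{\lambda_1}+\sqrt{\lambda_2}}.
\]
By (i), $\cL$ is therefore $m$-regular if the condition number $K$ of $A$
satisfies $(\sqrt K-1)/(\sqrt K+1)\leq\sin(\pi/m)$ on $\partial\Omega$. By
(ii), every $\cL$ is $m$-regular for the kernels $|x|^4\log|x|$ and
$|x|^6\log|x|$ in $\R^2$, for $|x|^3$ and $|x|^5$ in $\R^3$, and for the
corresponding Mat\'ern kernels. On the other hand, any $\zeta$ with
$\re\zeta>0$ arises from the choice $\nu\cdot A\nu=1$,
$\theta\cdot A\nu=\im\zeta$, $\theta\cdot A\theta=|\zeta|^2$. So (iii) gives,
on every $\Omega$, an operator with constant coefficients that is not
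$6$-regular.

The next result makes the one-dimensional argument of the Introduction uniform
in the frequency. Norms without a subscript are $L^2$ norms.

\begin{lemma}
\label{le:1D}Let $T\geq1$, and let $Z$ be a compact subset of $\{\re\zeta>0\}$
such that $D\neq0$ on $(0,\infty)\times Z$. There are $\tau_0\in(0,1]$ and
$C_T$, depending only on $T$, $Z$ and $m$, with the following property. Suppose
that $\kappa,d>0$, $\kappa d\leq T$, $\zeta\in Z$, and
\[
w=\beta\omega_\kappa\ \text{ on }(-\infty,d),\qquad
w=\gamma e^{-\kappa\zeta(t-d)}+\rho\ \text{ on }(d,\infty),
\]
where $\beta,\gamma\in\mathbb{C}$ and $\rho\in L^2(\R)$. Then, for
$0<\tau\leq\tau_0$,
\[
\|w\|\leq C_T\Big(\kappa^{m-1/2}\Big|\int\omega_\kappa w\Big|
+\tau^{-1/2}\|\rho\|
+\tau^{-1/2}\|w-\beta\omega_\kappa\|_{L^2(d,d+\tau d)}\Big).
\]
\end{lemma}

To sum this estimate over all frequencies, we use Sobolev norms adapted to the
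scale $d$. For $0<d\leq1$ and real $r$, let $J_d^r$ be the Fourier multiplier
with symbol $\langle\xi\rangle_d^r$, where
$\langle\xi\rangle_d:=(d^{-2}+|\xi|^2)^{1/2}$, and put
\[
\|f\|_{r,d}:=\|J_d^rf\|.
\]
The index $d$ is omitted when $d=1$, so $\|\cdot\|_r$ is the norm of $H^r$ on
$\R^n$ or $\R^{n-1}$. For a constant matrix $A$, let
$\cL_A:=-\sum A_{ij}\partial_i\partial_j$.

\begin{theorem}
\label{thm:half}Let $\mathcal A$ be a compact set of positive definite matrices
such that $D(\sigma,\zeta(A,e_n,\theta))\neq0$ for all $A\in\mathcal A$,
$\sigma>0$ and unit $\theta\perp e_n$. For each $\delta>0$ there is a constant
$C_\delta$ with the following property. Let $A\in\mathcal A$, $0<d\leq1$, and
\[
\lambda=a+\beta\otimes\delta_0,\qquad U=J^{-2m}\lambda,
\]
where $a\in H^{1-m}(\R^n)$ is supported in $\{t\geq d\}$ and
$\beta\in H^{1/2-m}(\R^{n-1})$. Let $F\in H^{m-2}(\R^n)$ agree with $\cL_AU$ on
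$\{t>d\}$, and let $g\in H^{m-1/2}(\R^{n-1})$ satisfy
$\langle\overline\beta,g\rangle=0$. Then
\[
\|\lambda\|_{-m}\leq\delta\,d\|a\|_{1-m,d}+C_\delta E,
\]
where
\[
E:=\|F\|_{m-2}+\|U(\cdot,0)-g\|_{m-1/2}+d^{1/2-m}\|g\|+\|\lambda\|_{-m-1}.
\]
\end{theorem}

\noindent In section~3, $\beta$ will be carried by the boundary nodes and $g$
will vanish there.

\subsection{Proof of Theorem~\ref{thm:zeros}}

Put $z=\sigma(1+\zeta)$, so that $\re z>\sigma$. A change of variables gives
$D(\sigma,\zeta)=\sigma\omega(\sigma)\,(c+G(z))$, where
\[
c=c(\sigma):=\int_0^1t^{2m-2}e^{2\sigma(1-t)}dt>0,\qquad
G(z):=\int_0^\infty(1+t)^{m-1}e^{-zt}dt.
\]

(i) If $z$ is real, then $G(z)>0$. By symmetry, it remains to consider
$0<\arg z\leq\pi/m$. Analytic continuation from real $z$ shows that
\[
G(z)=\int_0^\infty z^{-1}(1+t/z)^{m-1}e^{-t}dt.
\]
The argument of the integrand lies in $(-m\arg z,-\arg z]\subset(-\pi,0)$.
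Hence $\im G(z)<0$.

(ii) For $m=3$ and $m=4$, the function $z^m(c+G(z))$ is, respectively,
\[
cz^3+z^2+2z+2,\qquad cz^4+z^3+3z^2+6z+6.
\]
By Hurwitz's criterion, a cubic or quartic $\sum p_kz^k$ with positive
coefficients has all its zeros in $\{\re z<0\}$ if, respectively,
\[
p_2p_1-p_3p_0>0,\qquad p_3p_2p_1-p_4p_1^2-p_3^2p_0>0.
\]
For our polynomials these quantities are $2-2c$ and $12-36c$. If $\sigma<2$,
they are positive, since $e^{1-t}\leq1/t$ gives
$c\leq(2m-1-2\sigma)^{-1}<(2m-5)^{-1}$. If $\sigma\geq2$, substitute $z=2+z'$,
so that $\re z'>0$. The polynomials become
\[
c(z'+2)^3+z'^2+6z'+10,\qquad c(z'+2)^4+z'^3+9z'^2+30z'+38.
\]
The two quantities are now $64c^2+38c+6$ and $4096c^3+4224c^2+1644c+232$, which
are positive for every $c>0$.

(iii) For $m=6$ we have $c(0)=1/11$, and $11z^6(c(0)+G(z))$ equals
\[
z^6+11z^5+55z^4+220z^3+660z^2+1320z+1320.
\]
The first column of its Routh array is $1$, $11$, $35$, $352/7$, $-90$,
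followed by two positive entries. So it has two zeros with $\re z>0$. By
continuity, for small $\sigma>0$ the function $c(\sigma)+G(z)$ has a zero with
$\re z>\sigma$. Take $\zeta=z/\sigma-1$.\eop

\subsection{Proof of Lemma~\ref{le:1D}}

After the substitution $t\mapsto t/\kappa$, we may assume that $\kappa=1$ and
$d=\sigma\in(0,T]$. The function $D$ extends continuously to $\sigma=0$, with
$D(0,\zeta)=(1+\zeta)^{-m}$. Hence $|D|$ has a positive lower bound on
$[0,T]\times Z$.

Put $j=\beta\omega(\sigma)$ and $S=\sigma^{1/2}|j|+|\gamma|$. Since
$\omega\leq e^T\omega(\sigma)$ on $(0,\sigma)$,
\begin{equation}
\|w\|\leq C_TS+\|\rho\|,\qquad
\frac1{\omega(\sigma)}\int_0^\sigma\omega^2\leq C_T\sigma^{1/2}.\label{eq:1Da}
\end{equation}
By the definition of $D$,
\[
\int\omega w=\gamma D(\sigma,\zeta)
+\frac{j-\gamma}{\omega(\sigma)}\int_0^\sigma\omega^2
+\int_\sigma^\infty\omega\rho.
\]
Solving for $\gamma$, we obtain
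\begin{equation}
S\leq C_T\Big(\Big|\int\omega w\Big|+\sigma^{1/2}|j-\gamma|+\|\rho\|\Big).
\label{eq:1Db}
\end{equation}
On $I=(\sigma,\sigma+\tau\sigma)$ we have $|\beta\omega-j|\leq C_T\tau|j|$ and
$|e^{-\zeta(t-\sigma)}-1|\leq C_T\tau$. Taking the $L^2(I)$ norm of the constant
$j-\gamma$ therefore gives
\[
\sigma^{1/2}|j-\gamma|\leq
\tau^{-1/2}\big(\|w-\beta\omega\|_{L^2(I)}+\|\rho\|\big)+C_T\tau S.
\]
Insert this in (\ref{eq:1Db}) and absorb the last term by choosing $\tau_0$
small. The lemma now follows from (\ref{eq:1Da}).\eop

\subsection{Proof of Theorem~\ref{thm:half}}

A hat denotes the unitary Fourier transform in $y$. Write $\xi=(\eta,\xi_n)$,
$\kappa=(1+|\eta|^2)^{1/2}$ and $\zeta=\zeta(A,e_n,\eta/|\eta|)$. The operators
$(\kappa\pm\partial_t)^r$ are the multipliers $(\kappa\pm i\xi_n)^r$. Each is
the composition of a differential operator and a convolution with a kernel of
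the form (\ref{eq:omega}), reflected in the case of the minus sign. Hence
$(\kappa+\partial_t)^r$ preserves vanishing on a left half-line. Likewise, if a
function is a decaying exponential on a right half-line, then its image under
$(\kappa-\partial_t)^r$ is a multiple of the same exponential there.

Put $\alpha=d\|a\|_{1-m,d}$ and
\[
w:=(\kappa+\partial_t)^{-m}\widehat\lambda=\widehat\beta\,\omega_\kappa+w_a,
\qquad w_a:=(\kappa+\partial_t)^{-m}\widehat a.
\]
Then $w_a=0$ for $t<d$, and
\[
\|w\|_{L^2(\R^n)}=\|\lambda\|_{-m},\qquad
w=(\kappa-\partial_t)^m\widehat U,\qquad
\widehat U(\eta,0)=\int\omega_\kappa w\,dt.
\]
Fix $T\geq1$, and split the frequencies into $L=\{\eta:\kappa d\leq T\}$ and
its complement $H$. Constants written $C$ do not depend on $T$.

\emph{Low frequencies.} After the Fourier transform in $y$, the operator
$\cL_A$ is $A_{nn}(|\eta|\zeta+\partial_t)(|\eta|\overline\zeta-\partial_t)$.
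Let $\cM$ be the operator obtained on replacing $|\eta|$ by $\kappa$. Its symbol
$A_{nn}|\kappa\zeta+i\xi_n|^2$ is comparable to $\langle\xi\rangle^2$ and
differs from that of $\cL_A$ by $O(\langle\xi\rangle)$. Therefore
\[
V:=\cM^{-1}\big(F+(\cM-\cL_A)U\big)\quad\text{satisfies}\quad\|V\|_m\leq CE.
\]
Since $\cM(U-V)=0$ for $t>d$, the square integrable function
$(\widehat U-\widehat V)(\eta,\cdot)$ is a multiple of $e^{-\kappa\zeta t}$
there, for almost every $\eta$. Thus $w(\eta,\cdot)$ has the form required in
Lemma~\ref{le:1D}, with $\rho=(\kappa-\partial_t)^m\widehat V$ and
$\|\rho\|_{L^2(\R^n)}\leq CE$.

Next, consider
\[
W:=e^{-t/d}w_a=(\kappa+d^{-1}+\partial_t)^{-m}\big(e^{-t/d}\,\widehat a\big).
\]
Near the support of $a$, the factor $e^{-t/d}$ agrees with $\chi(t/d)$ for a
fixed Schwartz function $\chi$. By scaling, multiplication by $\chi(t/d)$ is
bounded in the norm $\|\cdot\|_{1-m,d}$, uniformly in $d$. As
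$|\kappa+d^{-1}+i\xi_n|\geq\langle\xi\rangle_d$, we get
$\|\partial_tW\|\leq C\alpha/d$. Also $W=0$ for $t<d$, so integration in $t$
gives
\[
\|w_a\|_{L^2(\R^{n-1}\times(d,d+\tau d))}\leq C\tau\alpha,\qquad0<\tau\leq1.
\]
Finally,
\[
\int_L\kappa^{2m-1}|\widehat U(\eta,0)|^2d\eta
\leq2\|U(\cdot,0)-g\|_{m-1/2}^2+2(T/d)^{2m-1}\|g\|^2\leq C_TE^2.
\]
Squaring the estimate of Lemma~\ref{le:1D} and integrating over $L$, we obtain
\begin{equation}
\|w\|_{L^2(L\times\R)}\leq C_T\big(\tau^{-1/2}E+\tau^{1/2}\alpha\big),
\qquad0<\tau\leq\tau_0.\label{eq:low}
\end{equation}

\emph{High frequencies.} For $\eta\in H$ we have
$\langle\xi\rangle^{-m}\leq C(d/T)\langle\xi\rangle_d^{1-m}$, hence
\begin{equation}
\|w_a\|_{L^2(H\times\R)}\leq C\alpha/T.\label{eq:higha}
\end{equation}
Let $Y=\|\widehat\beta\omega_\kappa\|_{L^2(H\times\R)}$, and note that
$\|\omega_\kappa\|^2$ is a constant multiple of $\kappa^{1-2m}$. Using
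$\langle\overline\beta,g\rangle=0$, we find
\begin{align*}
Y^2&=\int_H\overline{\widehat\beta}\,
\Big(\widehat U(\eta,0)-\widehat g-\int\omega_\kappa w_a\,dt\Big)d\eta
-\int_L\overline{\widehat\beta}\,\widehat g\,d\eta\\
&\leq CY(E+\alpha/T)+\|\widehat\beta\|_{L^2(L)}\|g\|.
\end{align*}
For $\eta\in L$ we have $\|\omega_\kappa\|_{L^2(0,d)}\geq d^{m-1/2}/C_T$, and
$w=\widehat\beta\omega_\kappa$ on $(0,d)$. So the last term is at most
$C_T\|\lambda\|_{-m}E$, and
\begin{equation}
Y\leq C(E+\alpha/T)+C_T\big(\|\lambda\|_{-m}E\big)^{1/2}.\label{eq:highb}
\end{equation}

Adding (\ref{eq:low})--(\ref{eq:highb}) and applying Young's inequality gives
\[
\|\lambda\|_{-m}\leq\big(C/T+C_T\tau^{1/2}\big)\alpha+C_T\tau^{-1/2}E.
\]
Choose first $T$ and then $\tau$ so that the coefficient of $\alpha$ is at most
$\delta$.\eop

\section{Kansa collocation on smooth domains}

Let $\Omega$, $\cL$, $\Phi$ and $\Pi$ be as in the Introduction. The space
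$H^r(\Omega)$ carries the norm of restrictions from $H^r(\R^n)$. For
$u\in H^{m+1}(\Omega)\subset C^2(\overline\Omega)$, put
\[
M_d(u):=\|u\|_{H^m(\Omega)}+d\,\|u\|_{H^{m+1}(\Omega)}.
\]
The first theorem gives solvability, stability and convergence.

\begin{theorem}
\label{thm:main}Suppose that $\cL$ is $m$-regular. There are positive constants
$\varepsilon$, $d_0$ and $C$, depending only on $\Omega$, $\cL$, $\Phi$ and
$\Pi$, such that the following holds for every node set of type $(h,d)$ with
$d\leq d_0$ and $h\leq\varepsilon d$. The Kansa matrix is nonsingular, and for
each $u\in H^{m+1}(\Omega)$ the solution $s$ of
(\ref{eq:trial})--(\ref{eq:coll}) satisfies
\begin{align}
\|s\|_{H^m(\Omega)}&\leq C\,M_d(u),\label{eq:stab}\\
\|u-s\|_{H^r(\Omega)}&\leq C\,d^{\,m-r}M_d(u),\qquad2\leq r\leq m.
\label{eq:error}
\end{align}
\end{theorem}

\noindent To apply this, take any interior and boundary nodes with small fill
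distance $h$ in $\Omega$ and in $\partial\Omega$. Delete the interior nodes at
distance less than $d=2h/\varepsilon$ from the boundary. Each point of
$\Omega_d$ is within $h$ of $\overline{\Omega_{d+h}}$, so the remaining set is
of type $(2h,d)$. The error is then $O(h^{m-r})$ in $H^r(\Omega)$. In
particular, $s\to u$ in $C^1(\overline\Omega)$.

The condition on the operator is also necessary.

\begin{theorem}
\label{thm:nec}Suppose that $\cL$ is not $m$-regular. For any positive
$\varepsilon$, $d_0$ and $C$, there are a node set of type $(h,d)$ with
$d\leq d_0$ and $h\leq\varepsilon d$, a function $u\in H^{m+1}(\Omega)$, and a
solution $s$ of (\ref{eq:trial})--(\ref{eq:coll}) for which (\ref{eq:stab})
fails.
\end{theorem}

\noindent The last result shows that density of the nodes alone does not ensure
solvability, even for the Laplacian.

\begin{theorem}
\label{thm:sing}Suppose that $2m-n>3$ and that $2m-n$ is not an odd integer.
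Let $\cL$ and $X$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then the
Kansa matrix can be made singular by adding to $X$ at most one boundary node
and one interior node in $\Omega\setminus\overline{\Omega_d}$.
\end{theorem}

In the proofs, $S^k$ is the usual symbol class $S^k_{1,0}$. We extend $\cL$ to
a uniformly elliptic operator on $\R^n$ whose coefficients are constant outside
a compact set. The following known facts will be used.

\smallskip
\noindent(F1) For $r\geq2$, the map $u\mapsto(\cL u,u|_{\partial\Omega})$ is an
isomorphism from $H^r(\Omega)$ onto
$H^{r-2}(\Omega)\times H^{r-1/2}(\partial\Omega)$ \cite[Chapter~2]{LM72}. For
every real $r$, the space $C_c^\infty(\Omega)$ is dense among the elements of
$H^r(\R^n)$ supported in $\overline\Omega$ \cite[Theorem~3.29]{Mc00}.

\smallskip
\noindent(F2) Let $\Sigma$ be a bounded Lipschitz domain, and let
$r>\frac12\dim\Sigma$. If $v\in H^r(\Sigma)$ vanishes on a set of sufficiently
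small fill distance $h$ in $\Sigma$, then
\[
\|v\|_{H^{r'}(\Sigma)}\leq Ch^{r-r'}\|v\|_{H^r(\Sigma)},\qquad0\leq r'\leq r.
\]
The case $r'=0$ is in \cite{ALT07} (see also \cite{NWW05}), and the rest follows
by interpolation. Charts give the same bound for $\Sigma=\partial\Omega$. It
also holds for $\Sigma=\Omega_d$, uniformly for small $d$, because these domains
are images of $\Omega$ under uniformly smooth diffeomorphisms of $\R^n$.

\smallskip
\noindent(F3) If $r'\leq r$, then $\|f\|_{r',d}\leq d^{\,r-r'}\|f\|_{r,d}$.
Multiplication by a function whose derivatives of each order $k$ are
$O(d^{-k})$ is bounded in $\|\cdot\|_{r,d}$. For fixed $\varphi\in C_c^\infty$,
\[
\|[J_d^r,\varphi]f\|_{r',d}\leq C\|f\|_{r+r'-1,d}
\qquad\text{for all real }r,r'.
\]
These bounds are uniform in $d\leq1$, by scaling and Peetre's inequality.

\smallskip
\noindent(F4) There is a Fourier multiplier $P$, with real radial symbol $p$
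satisfying $p-\langle\xi\rangle^{-2m}\in S^{-2m-1}$, such that $P\mu=\Phi*\mu$
near $\overline\Omega$ whenever $\mu\in H^{-m}$ is supported in
$\overline\Omega$. If such a $\mu$ is real and annihilates $\Pi$, then
\begin{equation}
\langle\mu,P\mu\rangle\geq c\|\mu\|_{-m}^2,\qquad c>0.\label{eq:pd}
\end{equation}
For a Mat\'ern kernel, $P$ is convolution with $\Phi$. For a surface spline,
first multiply $\Phi$ by a smooth radial cutoff equal to $1$ on a large ball.
This changes its Fourier transform on $\{|\xi|\geq1\}$ by a Schwartz function.
In that case (\ref{eq:pd}) follows, after mollification, from the usual formula
expressing $\langle\mu,\Phi*\mu\rangle$ as a multiple of
$\int|\widehat\mu|^2|\xi|^{-2m}d\xi$ \cite[Chapter~8]{We05}.

\subsection{Proof of Theorem~\ref{thm:main}}

All functions in this subsection are real. We first show that collocation at
the centres gains one derivative in the interior. This is the source of the
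continuity of $w$ mentioned in the Introduction.

\begin{lemma}
\label{le:gain}Let $X$ be of type $(h,d)$, with $d$ small. Let $\mu=a+b$, where
the measures $a$ and $b$ are carried by $X_I$ and $X_B$. Let
$f\in H^{m+1}(\R^n)$ and $e=P\mu-f$, and suppose that $\cL e=0$ on $X_I$. Then,
with $N:=\|\mu\|_{-m}+\|f\|_m+d\|f\|_{m+1}$,
\begin{align}
d\,\|a\|_{1-m,d}&\leq CN,\label{eq:gain1}\\
\|\cL e\|_{H^{m-2}(\Omega_d)}&\leq C(h/d)N,\label{eq:gain2}\\
\|\cL e\|_{L^2(\Omega)}&\leq Cd^{\,m-2}N.\label{eq:gain3}
\end{align}
\end{lemma}

\noindent\textbf{Proof.} Choose $\chi\in C_c^\infty(\Omega)$, equal to $1$ near
$\overline{\Omega_d}$, with derivatives of each order $k$ of size $O(d^{-k})$.
Then $a=\chi\mu$, so (F3) gives
\begin{equation}
\|a\|_{-m,d}+\|b\|_{-m,d}\leq C\|\mu\|_{-m,d}\leq CN.\label{eq:ab}
\end{equation}
The number $\alpha:=d\|a\|_{1-m,d}$ is finite because $m-1>n/2$. Put
$S=\alpha+N$.

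We separate the short range part of $P$. Fix a smooth even function $\psi$,
equal to $1$ for $|x|\leq1/4$ and to $0$ for $|x|\geq1/2$. Let
$p^\sharp(\xi)=(1-\psi(d\xi))p(\xi)$. Multiply the convolution kernel of
$p^\sharp$ by $\psi(x/d)$, and call the resulting operator $P_d$ and its symbol
$p_d$. The symbols $d^{-2m}p^\sharp(\xi/d)$ form a bounded set in $S^{-2m}$.
Their kernels, multiplied by $1-\psi$, therefore form a bounded set of Schwartz
functions. Hence $|p_d-p^\sharp|\leq C_kd^{2m}(1+d|\xi|)^{-k}$ for every $k$,
which implies
\begin{equation}
|p-p_d|\leq C_k\langle\xi\rangle^{-2m}(1+d|\xi|)^{-k},\qquad
|p_d-\langle\xi\rangle_d^{-2m}|\leq Cd^{-1}\langle\xi\rangle_d^{-2m-1}.
\label{eq:Pd}
\end{equation}
Write $f=f^\flat+f^\sharp$, where $f^\flat$ is obtained from $f$ by the
multiplier $\psi(d\xi)$, and set $z=(P-P_d)\mu-f^\flat$. Then, for each
$r\geq m$,
\begin{equation}
\|z\|_r\leq C_rd^{\,m-r}N,\qquad\|f^\sharp\|_{m+1,d}\leq CN/d,\qquad
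\|P_da\|_{m+1,d}\leq C\alpha/d.\label{eq:pieces}
\end{equation}
Consider
\[
v:=\cL(P_da+z-f^\sharp)=\cL e-\cL P_db.
\]
Since $P_db$ vanishes near $\overline{\Omega_d}$, we have $v=\cL e$ there. In
particular $v=0$ on $X_I$, whose fill distance in $\Omega$ is at most $2d$. By
(\ref{eq:pieces}) and (F2),
\begin{equation}
\|v\|_{m-1}\leq CS/d,\qquad\|v\|_{L^2(\Omega)}\leq Cd^{\,m-2}S.\label{eq:v}
\end{equation}
Also $\|\cL(P_da-f^\sharp)\|\leq Cd^{\,m-2}S$, so
$\|\cL z\|_{L^2(\Omega)}\leq Cd^{\,m-2}S$. Fix an integer $k\geq m$.
Interpolation with the bound for $\|z\|_{k+2}$ gives
$\|\cL z\|_{H^j(\Omega)}\leq Cd^{\,m-2-j}S$ for $0\leq j\leq k$. By Leibniz's
rule,
\[
\|\chi\cL z\|_{m,d}\leq d^{\,k-m}\|\chi\cL z\|_{k,d}\leq Cd^{-2}S.
\]

The measure $a$ is carried by zeros of $v$, so $\langle a,v\rangle=0$. With
(\ref{eq:ab}) and (\ref{eq:pieces}), this yields
\begin{equation}
\langle a,\cL P_da\rangle=\langle a,\cL f^\sharp\rangle-\langle a,\chi\cL z\rangle
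\leq Cd^{-2}NS.\label{eq:upper}
\end{equation}
For a lower bound, put $Y=J_d^{-m}a$. Then $\|Y\|\leq CN$ and
$\alpha^2=\|Y\|^2+d^2\|\nabla Y\|^2$. The second estimate in (\ref{eq:Pd})
gives $\|(P_d-J_d^{-2m})a\|_{m+1,d}\leq CN/d$. Using this, the commutator bound
in (F3), and integration by parts, we obtain
\begin{align*}
\langle a,\cL P_da\rangle
&\geq\langle Y,J_d^m\cL J_d^{-m}Y\rangle-Cd^{-2}N\alpha\\
&\geq\langle Y,\cL Y\rangle-Cd^{-2}N\alpha
\geq c\|\nabla Y\|^2-Cd^{-2}N\alpha.
\end{align*}
Comparison with (\ref{eq:upper}) shows that $\alpha^2\leq CN(\alpha+N)$, which
is (\ref{eq:gain1}). Thus $S\leq CN$. Now (\ref{eq:gain2}) follows from
(\ref{eq:v}) and (F2) on $\Omega_d$. Finally, (\ref{eq:gain3}) follows from
(\ref{eq:v}) and $\|\cL P_db\|\leq Cd^{\,m-2}\|b\|_{-m,d}$.\eop

Next we flatten the boundary near $x_0\in\partial\Omega$. After a rigid motion,
$x_0=0$, $\nu(x_0)=e_n$, and $\partial\Omega$ is locally a graph $x(y)$ over its
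tangent plane. The map $\Psi(y,t)=x(y)+t\nu(x(y))$ has $D\Psi(0)=I$, and $t$ is
the signed distance to the boundary. Cutting off $\Psi-\mathrm{id}$ outside a
small ball makes $\Psi$ a diffeomorphism of $\R^n$. The size of this ball and
the bounds on the derivatives of $\Psi^{\pm1}$ can be taken independent of
$x_0$. Composition with $\Psi^{\pm1}$ is bounded on $L^2$ and on $H^r$, hence
in $\|\cdot\|_{r,d}$ for $r\geq0$, uniformly in $d$. By duality, the same holds
for the push-forwards $\Psi^{\pm1}_*$ when $r\leq0$. Put $A=A(x_0)$ in these
coordinates.

\begin{lemma}
\label{le:flat}Let $r$ be real. If $\lambda\in H^r(\R^n)$ is supported in the
ball $\{|x|\leq\varrho\}$, where $\varrho\leq1$, and $U=J^{-2m}\lambda$, then
\begin{multline*}
\|(P\Psi_*\lambda)\circ\Psi-U\|_{r+2m}
+\|(\cL P\Psi_*\lambda)\circ\Psi-\cL_AU\|_{r+2m-2}\\
\leq C\varrho\|\lambda\|_r+C_\varrho\|\lambda\|_{r-1},
\end{multline*}
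with $C$ independent of $\varrho$ and $x_0$.
\end{lemma}

\noindent\textbf{Proof.} We use the calculus of \cite[\S18.1]{Ho85}. By the rule
for changes of variables, each difference is $Q\lambda$ for a
pseudodifferential operator $Q$ of order $k=-2m$ or $k=2-2m$. Since
$D\Psi(0)=I$, its principal symbol vanishes at $x=0$. Let $0\leq\chi\leq1$ be a
smooth cutoff, equal to $1$ near $\{|x|\leq\varrho\}$ and supported in
$\{|x|\leq2\varrho\}$. Modulo $S^{-1}$, the operator $Q'=J^{r-k}Q\chi J^{-r}$
has a symbol of order zero bounded by $C\varrho$. The standard $L^2$ estimate
for such operators is $\|Q'v\|\leq C\varrho\|v\|+C_\varrho\|v\|_{-1}$. Apply it
to $v=J^r\lambda$.\eop

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} Fix a norm $|\cdot|$ on
$\Pi$. We claim that, for suitable $\varepsilon$, $d_0$ and $C$, every solution
of (\ref{eq:trial})--(\ref{eq:coll}) satisfies
\begin{equation}
\|\mu\|_{-m}+|q|\leq CM_d(u).\label{eq:apriori}
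\end{equation}
Extend $u$ to $\R^n$ by an operator bounded on both $H^m$ and $H^{m+1}$. Fix
$\vartheta\in C_c^\infty(\R^n)$ equal to $1$ near $\overline\Omega$, and put
$f=u-\vartheta q$ and $e=P\mu-f$. Then $e=s-u$ near $\overline\Omega$, and
Lemma~\ref{le:gain} applies. Since $e=0$ on $X_B$, the trace theorem and (F2)
give
\begin{equation}
\|e\|_{H^r(\partial\Omega)}\leq Ch^{m-1/2-r}N,\qquad0\leq r\leq m-1/2.
\label{eq:bd}
\end{equation}

The claim implies the theorem. Indeed, with $u=0$ it shows that the square
system is nonsingular. It also gives (\ref{eq:stab}) and $N\leq CM_d(u)$. Then
(\ref{eq:gain3}), (\ref{eq:bd}) and (F1) give (\ref{eq:error}) for $r=2$, and
interpolation with (\ref{eq:stab}) gives the other cases.

Suppose that the claim is false. Then there is a sequence of node sets and
solutions, whose index we suppress, such that
\[
d\to0,\qquad h/d\to0,\qquad\|\mu\|_{-m}+|q|=1,\qquad M_d(u)\to0.
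\]
The numbers $N$ are bounded. Along a subsequence, $\mu\to\mu_\infty$ weakly in
$H^{-m}$ and $q\to q_\infty$. The limit $\mu_\infty$ is supported in
$\overline\Omega$ and annihilates $\Pi$. By (\ref{eq:gain3}) and (\ref{eq:bd}),
the weak limit $e_\infty=P\mu_\infty+\vartheta q_\infty$ of $e$ solves the
homogeneous Dirichlet problem, so it vanishes in $\Omega$. The density
statement in (F1) gives
$0=\langle\mu_\infty,e_\infty\rangle=\langle\mu_\infty,P\mu_\infty\rangle$.
Hence $\mu_\infty=0$ by (\ref{eq:pd}), and then $q_\infty=0$. Using Rellich's
theorem, we conclude that
\begin{equation}
\|\mu\|_{-m}\to1,\qquad\|\mu\|_{-m-1}\to0,\qquad\|f\|_m\to0.\label{eq:seq}
\end{equation}
Consequently, for each fixed $\varphi\in C_c^\infty(\R^n)$,
\begin{equation}
\|\varphi e-P(\varphi\mu)\|_m+\|\varphi\cL e-\cL P(\varphi\mu)\|_{m-2}\to0.
\label{eq:comm}
\end{equation}
By (\ref{eq:gain2}), the restriction of $\cL e$ to $\Omega_d$ has an extension
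$v$ with $\|v\|_{m-2}\to0$.

If $\varphi\in C_c^\infty(\Omega)$, then eventually $\varphi\cL e=\varphi v$.
Since $\cL P$ is elliptic of order $2-2m$, (\ref{eq:seq}) and (\ref{eq:comm})
give
\begin{equation}
\|\varphi\mu\|_{-m}\leq
C\big(\|\cL P(\varphi\mu)\|_{m-2}+\|\varphi\mu\|_{-m-1}\big)\to0.
\label{eq:inside}
\end{equation}

Now fix $\delta>0$. Let $x_0\in\partial\Omega$, and let $\varphi$ be supported
in $\Psi(\{|x|<\varrho\})$, with $\varrho$ small. Write $\mu=a+b$ as in
Lemma~\ref{le:gain}, and put
\[
\lambda=\Psi^{-1}_*(\varphi\mu)=\Psi^{-1}_*(\varphi a)+\beta\otimes\delta_0,
\qquad U=J^{-2m}\lambda.
\]
The first summand is supported in $\{t\geq d\}$. Define
\[
F=\cL_AU-(\varphi\cL e)\circ\Psi+(\varphi v)\circ\Psi,\qquad
g=(\varphi e)\circ\Psi(\cdot,0).
\]
Then $F=\cL_AU$ on $\{t>d\}$. Moreover, $g$ vanishes on the finite support of
$\beta$, so $\langle\beta,g\rangle=0$. By (\ref{eq:bd}),
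$d^{1/2-m}\|g\|=O((h/d)^{m-1/2})\to0$. Together with (\ref{eq:seq}),
(\ref{eq:comm}), Lemma~\ref{le:flat} and the trace theorem, this bounds the
quantity $E$ of Theorem~\ref{thm:half} by $C\varrho\|\lambda\|_{-m}+o(1)$.

The matrices $A(x_0)$, in all the rotated coordinates above, form a compact set
which satisfies the hypothesis of that theorem, because $\cL$ is $m$-regular.
Choose $\varrho$ so small that $C_\delta C\varrho\leq1/2$. Returning to the
original coordinates, we obtain
\begin{equation}
\|\varphi\mu\|_{-m}\leq C_1\delta\,d\|\varphi a\|_{1-m,d}+o(1),\label{eq:local}
\end{equation}
where $C_1$ is independent of $\delta$, $\varrho$, $x_0$ and $\varphi$.

Choose finitely many functions $\varphi_j$, each of one of the two kinds just
considered, with $\sum\varphi_j^2=1$ near $\overline\Omega$. By (F3),
(\ref{eq:seq}) and (\ref{eq:gain1}),
\begin{align*}
\sum_j\|\varphi_j\mu\|_{-m}^2&=\|\mu\|_{-m}^2+o(1)=1+o(1),\\
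\sum_jd^2\|\varphi_ja\|_{1-m,d}^2&=(1+O(d))\,d^2\|a\|_{1-m,d}^2\leq C_2+o(1),
\end{align*}
with $C_2$ independent of $\delta$ and of the partition. Summing the squares of
(\ref{eq:inside}) and (\ref{eq:local}) gives $1\leq C_1^2C_2\delta^2$. This is
false for small $\delta$, and (\ref{eq:apriori}) is proved.\eop

\subsection{Proofs of Theorems~\ref{thm:nec} and~\ref{thm:sing}}

\noindent\textbf{Proof of Theorem~\ref{thm:nec}.} Suppose that
$D(\sigma,\zeta)=0$, where $\zeta=\zeta(A(x_0),\nu(x_0),\theta)$, and use the
coordinates of Lemma~\ref{le:flat} at $x_0$. Define $w_0\in H^1(\R)$ by
\[
w_0=\omega\ \text{ on }(-\infty,\sigma],\qquad
w_0=\omega(\sigma)e^{-\zeta(t-\sigma)}\ \text{ on }[\sigma,\infty),
\]
and set
\[
\lambda_0=(1+\partial_t)^mw_0,\qquad U_0=(1-\partial_t)^{-m}w_0,\qquad
F_0=A_{nn}(\zeta+\partial_t)(\overline\zeta-\partial_t)U_0.
\]
These belong to $H^{1-m}$, $H^{m+1}$ and $H^{m-1}$, respectively. The
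distribution $\lambda_0-\delta_0$ is supported in $[\sigma,\infty)$. Also
$F_0=0$ for $t>\sigma$, and $U_0(0)=\omega(\sigma)D(\sigma,\zeta)=0$.

We turn these profiles into compactly supported wave packets. Fix an integer
$k\geq m$ and $\varphi\in C_c^\infty(\R^{n-1})$ with $\|\varphi\|=1$. With
$\psi$ a cutoff on $\R$ as in Lemma~\ref{le:gain}, put
\[
G_R(y,t)=\psi(t/R)\,(-\Delta_y)^k\big[R^{(1-n)/2}\varphi(y/R)e^{i\theta\cdot y}\big],
\qquad V=(-\Delta)^{-m}(G_R\lambda_0).
\]
As $R\to\infty$,
\begin{equation}
\|V-G_RU_0\|_{m+1}+\|\cL_AV-G_RF_0\|_{m-1}\to0,\qquad
\|(-\Delta)^{m/2}V\|\to\|w_0\|.\label{eq:packet}
\end{equation}
To see this, take Fourier transforms and substitute $\eta=\theta+\eta'/R$.
Multiplication by $\psi(t/R)$ tends strongly to the identity on each $H^r(\R)$,
and dominated convergence applies because
$|\eta|^{2k}|\xi|^{-2m}\leq(1+|\eta|^2)^k(1+\xi_n^2)^{-m}$.

Given $\delta>0$, fix $R$ so that the first quantity in (\ref{eq:packet}) is
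less than $\delta$ and the second exceeds $\|w_0\|/2$. Let $\ell=d/\sigma$, and
define
\[
V_\ell(x)=\ell^{m-n/2}V(x/\ell),\qquad\lambda=(-\Delta)^mV_\ell,\qquad
\mu=\Psi_*\lambda.
\]
The distribution $\lambda$ is a dilate of $G_R\lambda_0$, supported in a ball of
radius $O(d)$. So $\mu$ is the sum of a smooth density on $\partial\Omega$ and
an element of $H^{1-m}$ supported in $\overline{\Omega_d}$. As $d\to0$, scaling
gives
\begin{gather*}
\|\lambda\|_{-m}\to\|(-\Delta)^{m/2}V\|,\qquad\|\lambda\|_{-m-1}=O(d),\qquad
\|\lambda\|_{1-m}=O(1/d),\\
\|J^{-2m}\lambda-V_\ell\|_{m+1}\leq C\|V_\ell\|_{m-1}=O(d).
\end{gather*}
Apply Lemma~\ref{le:flat} with $r=-m$ and $r=1-m$, letting first $d\to0$ and
then $\varrho\to0$. Subtract from $P\mu$ and $\cL P\mu$ the corresponding
dilates of $G_RU_0$ and $G_RF_0$, composed with $\Psi^{-1}$. These vanish on
$\partial\Omega$ and on $\overline{\Omega_d}$, respectively. For all small $d$,
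we obtain functions $g$ and $F$ such that
\begin{equation}
\begin{gathered}
g=P\mu\ \text{ on }\partial\Omega,\qquad
F=\cL P\mu\ \text{ on }\overline{\Omega_d},\qquad\|\mu\|_{-m}\geq c,\\
\|g\|_m+d\|g\|_{m+1}+\|F\|_{m-2}+d\|F\|_{m-1}\leq C'\delta,
\end{gathered}\label{eq:quasi}
\end{equation}
with $c,C'>0$ independent of $\delta$ and $d$. Taking real or imaginary parts,
we may assume that $\mu$, $g$ and $F$ are real.

With adjusted constants, (\ref{eq:quasi}) survives any sufficiently small change
of $\mu$ in $H^{1-m}$. Finite combinations of point masses in
$\overline{\Omega_d}$ and on $\partial\Omega$ approximate the two parts of $\mu$
in this norm, by the density statement in (F1) for $\Omega_d$ and Riemann sums.
The moments of $\mu$ against $\Pi$ are $O(d)$, and can be removed by masses of
size $O(d)$ on a fixed $\Pi$-unisolvent subset of $\Omega$. We may therefore
assume that $\mu$ annihilates $\Pi$ and has finite support in
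$\overline{\Omega_d}\cup\partial\Omega$. Adding nodes with zero coefficients
produces a set of type $(h,d)$ with $h\leq\varepsilon d$.

Let $u$ solve $\cL u=F$ in $\Omega$ and $u=g$ on $\partial\Omega$. Then
$s=\Phi*\mu$ satisfies (\ref{eq:coll}), and $M_d(u)\leq C''\delta$ by (F1). On
the other hand, $\langle\mu,P\mu\rangle\leq\|\mu\|_{-m}\|s\|_{H^m(\Omega)}$. So
(\ref{eq:pd}) bounds $\|s\|_{H^m(\Omega)}$ below independently of $\delta$, and
(\ref{eq:stab}) fails for small $\delta$.\eop

\noindent\textbf{Proof of Theorem~\ref{thm:sing}.} Let $M$ be the Kansa matrix
of $X$. Let $\mathbf r(x)$ be the row that evaluates (\ref{eq:trial}) at $x$,
and let $\mathbf c(x')$ be the column that a new centre $x'$ would add to $M$.
Put
\[
k(x,x')=\Phi(x-x')-\mathbf r(x)M^{-1}\mathbf c(x').
\]
Adding a boundary node $y'$ multiplies the determinant by $k(y',y')$. Adding an
interior node $x$ multiplies it by $(\cL_1k)(x,x)$, where $\cL_1$ acts on the
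first variable. Since $\Phi\in C^3$, the function $\cL_1k$ is of class $C^1$.

Fix $y\in X_B$ and a unit tangent vector $\theta$ at $y$. Let $\partial_2$ be
the derivative in the direction $\theta$ in the second variable. As
$\mathbf c(y)$ is a column of $M$, we have $k(\cdot,y)\equiv0$. Hence
$x\mapsto(\cL_1k)(x,x)$ vanishes at $y$, and its derivative there in the
direction $\theta$ is
\[
\Lambda(X):=(\cL_1\partial_2k)(y,y).
\]
If $\Lambda(X)\neq0$, this function takes both signs on $\partial\Omega$
arbitrarily near $y$. It then takes both signs in the connected set
$\Omega\cap\{|x-y|<\varrho\}$, for small $\varrho<d$, and so has a zero there.
It therefore suffices to find a boundary point $y'$ with
$\Lambda(X\cup\{y'\})\neq\Lambda(X)$.

Theorem~\ref{thm:main} also applies to $X\cup\{y'\}$, so $k(y',y')\neq0$ for
$y'\in\partial\Omega\setminus X$. One more step of Gaussian elimination gives
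\[
\Lambda(X\cup\{y'\})=\Lambda(X)
-\frac{(\cL_1k)(y,y')\,(\partial_2k)(y',y)}{k(y',y')}.
\]
Let $y'=y'(t)$, $t>0$, move along a smooth curve in $\partial\Omega$ that leaves
$y$ with velocity $\theta$. Near $y$, all entries of $\mathbf r$ and $\mathbf c$
are smooth except $\Phi(\cdot-y)$. Put $\gamma=2m-n$, and let $l(t)=\log t$ if
$\gamma$ is an even integer and $l(t)=1$ otherwise. Both families of kernels
have the form
\[
\Phi(x)=|x|^\gamma l(|x|)\,\phi_1(|x|^2)+\phi_2(|x|^2),\qquad\phi_1(0)\neq0,
\]
with smooth $\phi_1$ and $\phi_2$. It follows that the two factors in the
numerator have the form
\[
t^{\gamma-j}l(t)\,g_1(t)+g_2(t),\qquad j=2\ \text{ and }\ j=1,
\]
with $g_1$ and $g_2$ smooth up to $t=0$. Up to sign, the respective values of
$g_1(0)$ are
\[
\gamma\phi_1(0)\big(\operatorname{tr}A(y)+(\gamma-2)\,\theta\cdot A(y)\theta\big)
\qquad\text{and}\qquad\gamma\phi_1(0).
\]
Both are nonzero. Since $\gamma$ is not an odd integer, no term in the Taylor
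expansion of $g_2$ has the same order of magnitude as $t^{\gamma-j}l(t)$. Both
factors are therefore nonzero for all small $t>0$.\eop

\end{document}
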